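\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout

\newtheorem{dummy}{anything}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cI}{\mathcal I}
\newcommand{\La}{\Lambda}
\newcommand{\Zpi}{\bZ[\pi]}
\newcommand{\bd}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sr}{\mathfrak{sr}}
\DeclareMathOperator{\wh}{Wh}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[The stability range for $4$-manifolds]{A short proof of the stability range theorem for $4$-manifolds}
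\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof, by classical surgery and the Norman trick, of Hambleton's bound on the number of stabilizations needed to make homotopy equivalent spin $4$-manifolds $s$-cobordant. An example shows that the smooth statement needs an extra hypothesis when the number of stabilizations is zero.
\end{abstract}
\maketitle

\section{Introduction}

Wall \cite{Wall64} proved that homotopy equivalent, closed, simply connected, smooth $4$-manifolds are $h$-cobordant. For other fundamental groups, much of what is known concerns the stabilizations $M_r:=M\# r(S^2\times S^2)$. Kreck \cite{Kreck} reduced stable diffeomorphism to a bordism problem. Davis \cite{Davis} deduced that homotopy equivalent, closed, oriented, smooth $4$-manifolds are stably diffeomorphic whenever a certain assembly map is injective. Neither result controls $r$.

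Hambleton \cite{Hambleton} obtained such control for $s$-cobordism, in terms of an integer $\sr(\pi)$ attached to the fundamental group. His proof combines modified surgery, an iteration of the realization theorem of Cappell and Shaneson \cite[Theorem 3.1]{CS}, and a theorem of Kirby and Taylor on normal invariants \cite[Theorem 19]{KT}.

\begin{question} How much of this machinery does the bound require?
\end{question}

We will use none of these three results. In the statement below, CAT is the smooth or the topological category, and a group has \emph{type $F$} if it has a finite classifying space. The properties (W-AA) and the invariant $\sr(\pi)$ are recalled in Definitions \ref{def:waa} and \ref{def:sr}.

\begin{thma}
Let $\pi$ be a group of type $F$ with properties \textup{(W-AA)}, and let $r\geq\sr(\pi)$. In the smooth category, suppose that $r\geq 1$ or that $H_1(\pi;\bZ/2)=0$. If $M$ and $N$ are oriented homotopy equivalent, closed, spin \textup{CAT} $4$-manifolds with fundamental group $\pi$, then $M_r$ and $N_r$ are \textup{CAT} $s$-cobordant.
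\end{thma}

\begin{remark}
This is \cite[Theorem A]{Hambleton} together with its topological version, except for one case. The statement in \cite{Hambleton} also allows smooth manifolds with $r=\sr(\pi)=0$ and $H_1(\pi;\bZ/2)\neq0$, and in that case it is false in general. The proof of \cite[Proposition 4.7]{Hambleton} realizes all the obstructions coming from $H_1(\pi;\bZ)$ without stabilizing. That step rests on the $E_8$ manifold, so it is only available topologically.
\end{remark}

\begin{thmb}
There is a group $\pi$ of type $F$, with properties \textup{(W-AA)} and $\sr(\pi)=0$, and there are closed, smooth, spin $4$-manifolds $M$ and $N$ with fundamental group $\pi$ which are topologically $s$-cobordant but not smoothly $h$-cobordant.
\end{thmb}

Theorem B also answers the last question in the introduction of \cite{KPR}. It is proved in Section \ref{sec:example}, and plays no part in the proof of Theorem A.

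Two observations shorten the proof of Theorem A. First, the surgery obstructions represented by unitary matrices of a given size form a subgroup. So if we stabilize the manifolds \emph{before} choosing a normal bordism, only one matrix has to be realized. Second, that matrix can be realized by applying the Norman trick \cite{Norman} twice, once to each half of a system of dual spheres.

The realization statement itself (Proposition \ref{prop:realize}) is due to Cappell and Shaneson \cite{CS}, and its handle construction is Wall's. Lemma \ref{lem:normal} is a direct computation with the pinch maps of Novikov and Cochran--Habegger (see \cite{CH} and \cite[\S 5]{KT}). The smooth case uses a matrix found by Ronnie Lee, as does the related work on smoothing obstructions in \cite{Galvin} and \cite{KP}.

\section{Surgery and assembly maps}

Our manifolds are oriented, $\pi$ has type $F$ and so is torsion-free, and $\La=\Zpi$. For topological surgery we refer to \cite{KS} and \cite{FQ}. A connected topological $4$-manifold is smoothable away from a point \cite[\S 8.2]{FQ}, so our arguments with immersed surfaces apply in both categories.

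Let $\bbL$ be the periodic $L$-spectrum of $\bZ$, and let $A_5\colon H_5(\pi;\bbL)\to L_5(\La)$ be the assembly map. Its composite with the natural map $H_1(\pi;\bZ)\to H_5(\pi;\bbL)$ is denoted by
$$\cI\colon H_1(\pi;\bZ)\to L_5(\La).$$
The connective assembly map in degree four is
$$I_0+\kappa_2\colon H_0(\pi;\bZ)\oplus H_2(\pi;\bZ/2)\to L_4(\La).$$

\begin{definition}[{\cite[Definition 3.1]{Hambleton}}]\label{def:waa}
Properties (W-AA) are that $\wh(\pi)=0$, that $A_5$ is onto, and that $I_0+\kappa_2$ is injective.
\end{definition}

Since $\wh(\pi)=0$, we need no decorations on $L$-groups, and every $h$-cobordism is an $s$-cobordism. Let $SU_r(\La)$ be the isometry group of the hyperbolic quadratic form $H(\La^r)$. By Wall's definition \cite[Chap.~6]{WallBook}, $L_5(\La)$ is a quotient of $\bigcup_r SU_r(\La)$. The image of the homomorphism $SU_r(\La)\to L_5(\La)$, $\alpha\mapsto[\alpha]$, is a subgroup $\Gamma_r$, and $0=\Gamma_0\subset\Gamma_1\subset\cdots$.

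\begin{definition}[{\cite[Definition 4.1]{Hambleton}}]\label{def:sr}
The \emph{stable range} $\sr(\pi)$ is the least $r\geq0$ such that $A_5(S)\subset\Gamma_r$ for some set $S$ which generates $H_5(\pi;\bbL)$ modulo the image of $H_1(\pi;\bZ)$.
\end{definition}

We use three standard facts. In the first two, $X$ is a closed CAT $4$-manifold with fundamental group $\pi$ and classifying map $c\colon X\to B\pi$.

\begin{enumerate}
\item[(S1)] Normal bordism classes of degree one normal maps $f\colon N\to X$ correspond to $[X,G/\mathrm{CAT}]$. For $i=1,2,3,4$ the groups $\pi_i(G/\mathrm{CAT})$ are $0,\bZ/2,0,\bZ$, and the last is detected by the signature. The primary obstruction $k(f)\in H^2(X;\bZ/2)$ assigns to a surface $F\subset X$ the Arf invariant of $f^{-1}(F)\to F$. The surgery obstruction of $f$ is
$$I_0\bigl((\sign N-\sign X)/8\bigr)+\kappa_2\bigl(c_*(k(f)\cap[X])\bigr).$$
See \cite[\S 3]{Davis}.

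\item[(S2)] A degree one normal bordism $W\to X\times I$ between homotopy equivalences has an obstruction $\sigma(W)\in L_5(\La)$, which is additive under gluing. If $\sigma(W)=0$, surgery on the interior turns $W$ into an $h$-cobordism \cite[Theorem 6.4]{WallBook}.

\item[(S3)] The group $L_5(\bZ[\bZ])$ is infinite cyclic. It is generated by $\cI(1)$, which is the obstruction of the product of $S^1$ with the $E_8$ surgery problem \cite{Shaneson}. By a result of Lee, this generator is represented in $SU_1(\bZ[\bZ])$ (see \cite[Example 1.6]{CS}, \cite[\S 3]{Galvin} and the exposition \cite{GalvinLee}).
\end{enumerate}

\begin{lemma}\label{lem:algebra}
Assume \textup{(W-AA)} and $r\geq\sr(\pi)$. Then $L_5(\La)=\Gamma_r+\Image\cI$. If also $r\geq1$, then $L_5(\La)=\Gamma_r$.
\end{lemma}

\begin{proof}
The subgroup $\Gamma_r+\Image\cI$ contains the images of a generating set of $H_5(\pi;\bbL)$, and $A_5$ is onto. Every class in $H_1(\pi;\bZ)$ is carried by a homomorphism $\bZ\to\pi$, so naturality and (S3) give $\Image\cI\subset\Gamma_1$.
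\end{proof}

\section{Normal invariants}

\begin{lemma}\label{lem:normal}
Let $X$ be a closed, spin $4$-manifold whose fundamental group has properties \textup{(W-AA)}. If $N$ is oriented homotopy equivalent to $X$, then some homotopy equivalence $N\to X$ is normally bordant to the identity of $X$.
\end{lemma}

\begin{proof}
Let $f\colon N\to X$ be an oriented homotopy equivalence, covered by a bundle map $\nu_N\to\xi$. Its surgery obstruction is zero, so $c_*(k(f)\cap[X])=0$ by (S1) and the injectivity of $\kappa_2$. The Hopf sequence
$$\pi_2(X)\to H_2(X;\bZ/2)\to H_2(\pi;\bZ/2)$$
shows that $k(f)\cap[X]$ is represented by a map $x\colon S^2\to X$.

Let $p\colon S^4\to S^2$ be essential. Since $X$ is spin, $x^*\xi$ is trivial, and the standard stable framing of $S^4$ makes $x\circ p$ a normal map. Form the connected sum
$$f'=f\#(x\circ p)\colon N=N\#S^4\to X.$$
It induces the same maps as $f$ on $\pi_1$ and on $H_*(-;\La)$, so it is a homotopy equivalence.

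Let $F\subset X$ be a surface transverse to $x$. Up to normal bordism, $f'^{-1}(F)$ is the disjoint union of $f^{-1}(F)$ and one framed fibre of $p$ for each point of $x^{-1}(F)$. Such a fibre represents the non-zero element $\eta^2\in\pi_2^s$, so it has Arf invariant one. Hence
$$\langle k(f'),[F]\rangle=\langle k(f),[F]\rangle+x\cdot F=0\in\bZ/2,$$
and $k(f')=0$. By (S1), the normal invariant of $f'$ is null-homotopic on the complement of a point, so it comes from $\pi_4(G/\mathrm{CAT})$. It vanishes because $\sign N=\sign X$.
\end{proof}

\section{Dual spheres and the stable range}

Let $Y$ be a $4$-manifold with fundamental group $\pi$, with equivariant intersection form $\lambda$ and self-intersection invariant $\mu$. A \emph{dual system} $(A;B)$ consists of embedded spheres $A_1,\dots,A_r,B_1,\dots,B_r$ with trivial normal bundles. They are disjoint, except that $A_i$ meets $B_i$ transversely in one point, and are based so that $\lambda(A_i,B_i)=1$. A dual system splits $Y$ as $Y_0\#r(S^2\times S^2)$, and
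\begin{equation}\label{eq:same}\tag{$*$}
\text{surgery on the $A_i$ and surgery on the $B_i$ both give $Y_0$.}
\end{equation}

\begin{lemma}\label{lem:norman}
Let $(A;B)$ be a dual system. Suppose that $a_1,\dots,a_r\in\pi_2(Y)$ satisfy $\lambda(a_i,a_j)=0$ and $\lambda(a_i,B_j)=\delta_{ij}$. Then there is a dual system $(A';B)$, with the same spheres $B_j$, such that $[A'_i]=a_i$.
\end{lemma}

\begin{proof}
The second condition says that $a_i-[A_i]$ lies in the sum of $\pi_2(Y_0)$ and the span of the $[B_j]$. Tubing $A_i$ to a sphere in $Y_0$ and to parallel copies of the $B_j$, we represent $a_i$ by a generically immersed sphere $A_i'$ which meets $\bigcup B_j$ only in the point $A_i\cap B_i$. Add cusps until the coefficient of $1$ in $\mu(A_i')$ is zero. If $e$ is the normal Euler number, then
$$0=\lambda(a_i,a_i)=\mu(A_i')+\overline{\mu(A_i')}+e.$$
Thus $e=0$, and $\mu(A_i')=0$ since $\pi$ has no $2$-torsion. As also $\lambda(a_i,a_j)=0$, all the double points of $\bigcup A_i'$ fall into pairs with opposite signs and equal group elements.

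Now apply the Norman trick. At a double point between a sheet of $A_i'$ and a sheet of $A_j'$ (possibly $i=j$), delete a small disc from the first sheet. Join its boundary to a parallel copy of $B_j$ by a tube which follows an arc in $A_j'$. If we use disjoint arcs and distinct parallel copies, this removes all the double points and creates no new intersections. Each move changes $[A_i']$ by $\pm[B_j]g$, where $\pm g$ depends only on the sign and group element of the double point. Using corresponding sheets at the two points of each pair makes these changes cancel. The resulting spheres are disjointly embedded and represent the $a_i$, so their normal bundles are trivial.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $X=M_r$ and $\alpha\in SU_r(\La)$. There is a normal bordism $V\to X\times I$ from the identity to a homotopy equivalence $X'\to X$, such that $\sigma(V)=[\alpha]$ and $X'$ is \textup{CAT} isomorphic to $X$.
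\end{proposition}

\begin{proof}
Attach $r$ trivial $2$-handles to $X\times I$. The new boundary is $Y=X\#r(S^2\times S^2)$, and the kernel of $\pi_2(Y)\to\pi_2(X)$ is $H(\La^r)$. Let $p_i,q_i$ be its standard basis, where the $q_i$ are the belt spheres, and put $u_i=\alpha(p_i)$ and $v_i=\alpha(q_i)$.

The summands $S^2\times S^2$ which were already present in $X$ give a dual system in $Y$. Its classes $(e_i;f_i)$ are orthogonal to $H(\La^r)$, so
\begin{align*}
\lambda(e_i+u_i,e_j+u_j)&=0, & \lambda(e_i+u_i,f_j)&=\delta_{ij},\\
\lambda(v_i,v_j)&=0, & \lambda(v_i,e_j+u_j)&=\delta_{ij}.
\end{align*}
Apply Lemma \ref{lem:norman} to the first half of the system, and then to the second half. We obtain dual systems with classes
$$(e_i;\,f_i)\ \rightsquigarrow\ (e_i+u_i;\,f_i)\ \rightsquigarrow\ (e_i+u_i;\,v_i).$$

Attach $3$-handles along the spheres $v_i$ to obtain $V$, and let $X'$ be the new boundary. The normal map extends, since the $v_i$ are null-homotopic in $X$ and $\pi_2(O)=\pi_2(\mathrm{TOP})=0$. By \eqref{eq:same}, the surgeries on $Y$ along the $v_i$, along the $e_i+u_i$ and along the $f_i$ all give the same manifold. The last of these gives $M_r$, so $X'\cong X$.

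The dual spheres show that $\pi_1(X')=\pi$ and $\pi_2(X')=\langle v_i\rangle^\perp/\langle v_i\rangle$, and this module maps isomorphically to $\pi_2(X)$. Hence the degree one map $X'\to X$ is a homotopy equivalence. Finally, the two lagrangians in Wall's definition of $\sigma(V)$ are spanned by the belt spheres $q_i$ and by the attaching spheres $\alpha(q_i)$. So $\sigma(V)=[\alpha]$, exactly as in the proof of \cite[Theorem 6.5]{WallBook}.
\end{proof}

\begin{proof}[The proof of Theorem A]
The manifold $N_r$ is oriented homotopy equivalent to $X=M_r$. Lemma \ref{lem:normal} gives a normal bordism $W$ from the identity of $X$ to a homotopy equivalence $N_r\to X$. It suffices to find a normal bordism $V$ from the identity to a homotopy equivalence $X'\to X$, with $X'\cong X$ and $\sigma(V)=\sigma(W)$. Indeed, $-V\cup_XW$ then has zero obstruction, and (S2) gives an $s$-cobordism between $X'\cong M_r$ and $N_r$.

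If $r\geq1$, then $\sigma(W)\in\Gamma_r$ by Lemma \ref{lem:algebra}, and Proposition \ref{prop:realize} supplies $V$.

If $r=0$, then $\sigma(W)=\cI(u)$ for some $u\in H_1(\pi;\bZ)$. Let $E\to S^4$ be a degree one normal map, where $E$ is the $E_8$ manifold in the topological case and a $K3$ surface in the smooth case. Replace a neighbourhood $S^1\times D^4$ of a loop $g$ in the interior of $X\times I$ by $S^1\times(E-\interior D^4)$. This gives a normal bordism $V$ from the identity to itself, with obstruction $\pm\cI[g]$ or $\pm2\,\cI[g]$ respectively. In the smooth case $u$ is divisible by two, because $H_1(\pi;\bZ/2)=0$. In both cases we can therefore choose $g$ so that $\sigma(V)=\sigma(W)$.
\end{proof}

\begin{remark}
We did not use the connected sum decomposition of $N_r$. Under the hypotheses of Theorem A, every closed CAT $4$-manifold homotopy equivalent to $M_r$ is $s$-cobordant to $M_r$.
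\end{remark}

\section{The smooth case without stabilization}\label{sec:example}

Scharlemann \cite{Scharlemann} killed the fundamental group of the Poincar\'e sphere $\Sigma$ by surgery on a circle in $S^1\times\Sigma$. We will kill it by forcing two generators to commute. The following complex will ensure that the Rochlin invariant of $\Sigma$ can still be detected afterwards. Write $\omega=e^{2\pi i/3}$.

\begin{lemma}\label{lem:complex}
There is a finite, non-positively curved, $3$-dimensional cube complex $Z$ and a character $\rho\colon\pi_1(Z)\to\{1,\omega,\omega^2\}$ such that:
\begin{enumerate}
\item[(i)] $H_3(Z;\bZ/2)=0$ and $H_3(Z;\bC_\rho)\neq0$;
\item[(ii)] $Z\simeq K\cup e^3$, where $K$ is obtained from a finite $2$-complex $K_0$ by attaching two $2$-cells along commuting elements $y_1,y_2\in\pi_1(K_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the barycentric subdivision of a triangulated torus. Let $\mathcal V$ be its vertex set, and choose $v\in\mathcal V$ of valence four. Define $P_L\subset[-1,1]^{\mathcal V}$ by requiring that $\{w:|x_w|<1\}$ be empty or a simplex of $L$. Every vertex of this cube complex has link $L$, which is flag, so $P_L$ is non-positively curved (see \cite[\S 1.2]{MDavis}).

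Put $Z_0=P_L\cap\{x_v\geq0\}$. Away from the vertices $\epsilon\in\{\pm1\}^{\mathcal V}$, this is a connected $3$-manifold with boundary $\bd Z_0=Z_0\cap\{x_v=0\}$. It is oriented by giving the cone on $L$ at $\epsilon$ the sign $\prod_w\epsilon_w$. Since the link of $v$ is a $4$-cycle, each component of $\bd Z_0$ is a flat torus $\bd[-1,1]^2\times\bd[-1,1]^2$.

Subdivide into cubes of side $1/3$. Let $\tau$ rotate the first factor of each boundary torus through a third of its length, and form $Z$ by identifying $x$ with $\tau x$ for $x\in\bd Z_0$. The new links are joins of a $4$-cycle with three points. These are flag, so $Z$ is non-positively curved.

A mod $2$ cycle of dimension three has the same coefficient on every $3$-cube. The boundary of the sum of all the $3$-cubes is three times the sum of the quotient tori, so $H_3(Z;\bZ/2)=0$. The identifications $(x,j)\sim(\tau x,j+1)$, for $x\in\bd Z_0$, make $Z_0\times\bZ/3$ into a cyclic cover of $Z$, and this defines $\rho$. The chain $\sum_j\omega^j[Z_0\times\{j\}]$ is a non-zero cycle, since $1+\omega+\omega^2=0$. This proves (i).

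Remove from $Z$ a small open cone about a vertex with link $L$. Starting from this link and pushing through the $3$-cubes one at a time, we collapse the remainder onto a $2$-complex $K_0$. So $Z$ is homotopy equivalent to the mapping cone of a map $T^2\to K_0$, and the standard cells of $T^2$ give (ii).
\end{proof}

\begin{proof}[The proof of Theorem B]
\emph{The group.} Let $\pi=\pi_1(Z)*\bZ$, with classifying space $B\pi=Z\vee S^1$. This is a torsion-free CAT(0) group. By Bartels and L\"uck \cite{BL}, $\wh(\pi)=0$ and the periodic $L$-theory assembly maps are isomorphisms. Since $\dim B\pi=3$, the connective and periodic assembly maps agree in degree four, so (W-AA) holds. In the Atiyah--Hirzebruch spectral sequence, the only terms contributing to $H_5(\pi;\bbL)$ are $H_1(\pi;\bZ)$ and $H_3(\pi;\bZ/2)=0$. Hence $\sr(\pi)=0$.

\smallskip
\emph{The manifolds.} The perfect group $P=\pi_1(\Sigma)$ has two generators $k_1,k_2$. Let $U_0$ be a smooth regular neighbourhood of $K_0$ in $\mathbb R^5$. Form the boundary connected sum of $U_0$ with $S^1\times\Sigma\times[0,1]$ along $S^1\times\Sigma\times\{1\}$. Attach $2$-handles along circles representing $y_1k_1$ and $y_2k_2$, disjoint from a fixed slice $\{\theta\}\times\Sigma\times\{1\}$, and framed so that the result $Q_0$ is spin. Then $\bd Q_0=N\sqcup(S^1\times\Sigma)$, where $N$ is smooth and spin, and
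$$\pi_1(N)=\pi_1(Q_0)=\bigl(\pi_1(K_0)*(\bZ\times P)\bigr)\big/\langle\!\langle y_1k_1,\,y_2k_2\rangle\!\rangle .$$
In this group $k_1$ and $k_2$ commute, because $y_1$ and $y_2$ do. The image of $P$ is therefore trivial, and the group is $\pi$.

By Freedman \cite{Freedman}, $\Sigma$ bounds a contractible topological manifold $\Delta$. Put $Q=Q_0\cup(S^1\times\Delta)$, so that $\bd Q=N$ and $Q\simeq K\vee S^1$. By excision and the Hurewicz theorem, $(Q,Q_0)$ is $3$-connected. By general position, a homotopy equivalence $K\vee S^1\to Q$ can then be deformed to an embedding in the interior of $Q_0$. Let $U\subset Q_0$ be a smooth regular neighbourhood of its image, and set $M=\bd U$.

Consider $C=Q-\interior U$. Since the embedding has codimension three, both $M$ and $N$ map isomorphically to $C$ on fundamental groups. Also $H_*(C,M;\La)=H_*(Q,U;\La)=0$. By duality, $C$ is a topological $h$-cobordism, and hence an $s$-cobordism. In particular $M$ and $N$ are oriented homotopy equivalent.

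\smallskip
\emph{The obstruction.} Suppose that $W$ is a smooth $h$-cobordism from $M$ to $N$. Then $U'=U\cup_MW$ is a smooth spin manifold with the homotopy type of a finite $2$-complex. Its boundary is $N$, and $\pi_1(N)\cong\pi_1(U')$. Let $J=Q\cup_NU'$, a closed topological $5$-manifold with fundamental group $\pi$.

The slice at $\theta$ is a copy of $\Delta$ in $Q$, dual to the projection $\varphi\colon\pi\to\bZ$ which kills $\pi_1(Z)$. By transversality in $U'$, it extends to a closed hypersurface $Y=\Delta\cup_\Sigma Y'$ in $J$ dual to $\varphi$, with $Y'$ smooth and spin. Rochlin's theorem gives
$$\sign Y=\sign Y'\equiv8\pmod{16}.$$
Extend $\rho$ to $\pi$ trivially on the factor $\bZ$. The signature of a closed topological manifold is multiplicative in finite covers \cite{Schafer}. Applied to the $3$-fold cover defined by $\rho$, this shows that the hermitian intersection form on $H=H_2(Y;\bC_\rho)$ also has signature $\sign Y$. We will show that its signature is zero, following Novikov's argument for hypersurfaces \cite{Novikov}.

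From now on the coefficients are $\bC_\rho$, and a tilde denotes the infinite cyclic cover defined by $\varphi$. Consider the maps
$$H^2(\wt{B\pi})\longrightarrow H^2(\wt J)\longrightarrow H^2(\wt Q).$$
The composite is onto, because by Lemma \ref{lem:complex} the only $3$-cell of $K\cup e^3$ has zero boundary with these coefficients. The second map is injective, because excision and duality give $H^2(\wt J,\wt Q)\cong H_3^{\mathrm{lf}}(\wt{U'})=0$. So the first map is onto. As $\dim B\pi=3$, the hermitian cup product vanishes on $H^2(\wt J)$.

A lift of $Y$ divides $\wt J$ into two halves $J_\pm$. The kernels $D_\pm$ of the maps $H\to H_2(J_\pm)$ are isotropic. By Mayer--Vietoris, $D=D_++D_-$ is the kernel of $H\to H_2(\wt J)$. Thus $D^\perp$ is Poincar\'e dual to the image of $H^2(\wt J)\to H^2(Y)$, and is isotropic by the previous paragraph. It follows that $\sign H=\sign D$. But $(x,y)\mapsto(x,-y)$ reverses the sign of the form pulled back to $D_+\oplus D_-$, so $\sign D=0$. This contradicts $\sign Y\equiv8\pmod{16}$.
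\end{proof}

\end{document}
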